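\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A.1}
\newtheorem*{corA}{Corollary A.2}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rank}{rank}

\title{Capitulation by radicals of rational integers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R23, 11R34}
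\keywords{Ideal class groups, capitulation, pure fields, universal norms,
Galois cohomology}

\begin{document}

\begin{abstract}
We prove that for every number field $K$ there are positive rational integers
$a$ and $n$ such that all ideals of $K$ become principal in $K(\sqrt[n]{a})$.
The same holds for tame ray classes, and a single tower of real pure fields
serves for all $K$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

Let $K$ be a number field and let $\mathfrak a$ be an ideal of $K$. If
$\mathfrak a^n=(x)$, then $\mathfrak a$ becomes principal, or
\emph{capitulates}, in $K(\sqrt[n]{x})$. This extension is built from the
arithmetic of $K$. It is much harder to make $\mathfrak a$ capitulate in a
compositum $KL$, where $L$ is required to belong to a family of extensions of
$\Q$ which is given independently of $K$.

The family which has been studied is that of the abelian extensions. Following
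work of G.~Gras \cite{Gr}, M.~Kurihara \cite{Ku} proved that the ideals of a
totally real field $K$ capitulate in $KL$ for some real abelian field $L$.
S.~Bosca \cite{Bo} then proved a conjecture of Gras by showing that, if some
infinite place of a subfield $K'$ splits completely in $K$, the ideals of $K$
capitulate in $KL$ for some abelian extension $L/K'$. J.-F.~Jaulent \cite{Ja}
extended this theorem to tame ray class groups. The hypothesis at infinity
cannot be omitted (see \cite{Gr}). Indeed, the ring of all cyclotomic integers
has an infinite class group \cite{Br}. For a general $K$, therefore, the
results just quoted need a non-real base field such as $\Q(i)$, whose abelian
extensions are generated by values of elliptic functions. This leaves open the
question whether the most elementary non-abelian extensions of $\Q$, those
generated by radicals of rational numbers, are sufficient. As far as we know,
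the answer was not known even for imaginary quadratic fields, and even when all
radicals and all roots of unity are adjoined at once.

In this paper we answer the question for all number fields, and show that one
real radical is enough: \emph{for every number field $K$ there exist positive
rational integers $a$ and $n$ such that every ideal of $K$ becomes principal in
$K(\sqrt[n]{a})$}. See Theorem 6.2, which also covers tame ray classes. We
deduce that there is one tower of real pure fields in whose compositum with $K$
the ideals of $K$ capitulate, whatever $K$ may be (Theorem 6.3). In particular,
the field generated by all radicals of rational numbers has trivial class
group, and so has each of its algebraic extensions (Corollary 6.4). These
results are unconditional.

Section 2 gives a sufficient condition, in terms of a cup product, for an
$S$-unit to be a universal norm in a non-Galois Kummer tower (Theorem 2.2).
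Section 3 converts it into a capitulation criterion for ideals of relative norm
one which lie over a single rational prime $q$ (Theorem 3.2). In Section 4 we
show that a given class, once it is sufficiently divisible, is represented by
an ideal of relative norm one high in a radical tower. The prime $q$ is chosen
in Section 5, and the main theorems are proved in Section 6. Section 7 treats a
class of imaginary quadratic fields for which the radicand can be given
explicitly. An Appendix contains the facts on ramification in radical towers
which are used in the text.

\smallskip

Two steps of the proof are taken from Bosca \cite{Bo}: the preliminary
reduction to a divisible class, and the observation that a totally ramified
prime capitulates as soon as the primes above it have bounded order. Bosca
bounds these orders by counting ambiguous classes in a cyclic extension. No
group acts in our towers, and we obtain the bound from norm-compatible
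$S$-units. To construct these we use the augmentation filtration of an Iwasawa
module over a Kummer extension, and its relation to cup products, which come
from the work of W.~McCallum and R.~Sharifi \cite{MS, Sh}. We do not need to
know that this module is pseudo-null (see \cite{HS} for that problem). A
finiteness theorem of C.~Soul\'e controls the only part of it which matters
here. For the same reason the conjectures of Leopoldt and Gross--Kuz'min and
the vanishing of $\mu$-invariants play no role.

\section{Settings and notations.}

Number fields are subfields of $\overline\Q\subset\mathbb C$, and $G_F$ is the
absolute Galois group of $F$. For a positive integer $a$, the symbol $a^{1/n}$
denotes the positive real root. Ideals and their classes are written
additively. If $B$ is a module and $x$ an operator, $B[x]$ is the kernel of $x$
on $B$.

Let $f\geq1$ be an integer. We write $C_{F,f}$ for the group of fractional
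ideals of $F$ prime to $f$, modulo the principal ideals generated by totally
positive elements which are congruent to $1$ modulo every prime of $F$ dividing
$f$. This group maps onto the ideal class group of $F$. Let $p$ be a prime
($p=2$ is allowed) and set
\[
A_F=C_{F,f}\otimes\Zp .
\]
By class field theory, the characters of $A_F$ are the elements of
$H^1(F,\Qp/\Zp)$ which are unramified at the primes above $p$ and at the finite
primes not dividing $f$. We write $\kappa\colon G_\Q\to\Zp^\times$ for the
cyclotomic character and $\log$ for the $p$-adic logarithm.

Let $S$ be a finite set of rational primes containing $p$. Then $U_{F,S}$ is
the group of $S$-units of $F$, $G_{F,S}$ is the Galois group of the maximal
extension of $F$ unramified outside $S$ and $\infty$, and
$H^i_S(F,\,\cdot\,)$ is its continuous cohomology. For the coefficients used
below this is the \'etale cohomology of the ring of $S$-integers. Hence
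restriction and corestriction, with their usual properties, are defined for
every finite extension $F/F'$ \cite[XVII, 6.2]{SGA}. We will use the following
facts. See \cite[Ch.~VIII]{NSW} for the first two.

\begin{enumerate}
\item[(a)] $H^1_S(F,\Zp(1))=U_{F,S}\otimes\Zp$, and corestriction corresponds
to the norm. The local invariants embed $H^2_S(F,\Qp(1))$ in
$\bigoplus_v\Qp$, where $v$ runs over the primes of $F$ above $S$.
\item[(b)] If $F$ is totally imaginary, $G_{F,S}$ has $p$-cohomological
dimension at most $2$. For any $F$ and any $p$-adic representation $V$ of
$G_{F,S}$, the spaces $H^i_S(F,V)$ are finite-dimensional and vanish for
$i\geq3$, and
\[
\sum_i(-1)^i\dim H^i_S(F,V)=\sum_{v\mid\infty}\dim H^0(F_v,V)-[F:\Q]\dim V .
\]
\item[(c)] (Soul\'e.) If $F$ is totally imaginary, $H^2_S(F,\Zp(j))$ is finite
for all $j\geq2$. See \cite{So}, and \cite[Ch.~VI, \S8]{We} for a treatment
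which includes $p=2$.
\end{enumerate}

Let $R=\Qp[[X]]$, on which $g\in G_\Q$ acts as multiplication by
$\exp(X\log\kappa(g))$. For $V$ as in (b), set
$H^i_S(F,V\otimes R)=\varprojlim_j H^i_S(F,V\otimes R/X^j)$. These are finitely
generated $R$-modules. Multiplication by $X$ gives a long exact sequence, which
ends with
\begin{equation}\label{les}
\begin{split}
H^1_S(F,V\otimes R)\to H^1_S(F,V)&\xrightarrow{\ \partial\ }H^2_S(F,V\otimes R)\\
&\xrightarrow{\ X\ }H^2_S(F,V\otimes R)\to H^2_S(F,V)\to0 .
\end{split}
\end{equation}
The reduction of $\partial z$ modulo $X$ is, up to a fixed sign,
$\log\kappa\cup z$. The long exact sequence also shows that
\begin{equation}\label{euler}
\sum_i(-1)^i\rank_RH^i_S(F,V\otimes R)=\sum_i(-1)^i\dim H^i_S(F,V).
\end{equation}
When $F=\Q$, let $\widetilde H(V)$ be the image of $H^1_S(\Q,V\otimes R)$ in
$H^1_S(\Q,V)$. It is isomorphic to $H^1_S(\Q,V\otimes R)/X$, so its dimension
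is at least the rank of $H^1_S(\Q,V\otimes R)$. Thus (b) and \eqref{euler} give
the following lemma, in which $\Qp$ may be replaced by any finite extension.

\begin{lemma}
We have $\dim\widetilde H(V)\geq\dim V^-$, where $V^-$ is the subspace of $V$
on which a complex conjugation acts as $-1$.\qed
\end{lemma}

Finally, we recall Sah's lemma: if $g$ is central in a group $G$, then $g-1$
annihilates $H^1(G,B)$ for every $G$-module $B$.

\section{Universal norms.}

Let $F$ be a number field and let $\alpha\in U_{F,S}$ have valuation $1$ at
some prime not dividing $p$. Choose compatible roots $\alpha^{1/p^n}$ and set
$F_n=F(\alpha^{1/p^n})$, so that $[F_n:F]=p^n$. We call
$z\in U_{F,S}\otimes\Qp$ a \emph{universal norm} if it is a $\Qp$-multiple of
the first term $z_0$ of a norm-compatible sequence
$z_n\in U_{F_n,S}\otimes\Zp$. The universal norms form a $\Qp$-subspace.

Assume for the moment that $\mu_{2p}\subset F$. Then
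\[
G=\Gal\bigl(F(\mu_{p^\infty},\alpha^{1/p^\infty})/F\bigr)=H\rtimes\Gamma ,
\]
where $H\simeq\Zp(1)$ fixes $\mu_{p^\infty}$ and $\Gamma\simeq\Zp$ fixes the
chosen roots of $\alpha$. Let $h$ and $\gamma$ be topological generators of $H$
and $\Gamma$, and set
\[
\Omega=\Zp[[G]],\qquad\Lambda=\Zp[[\Gamma]],\qquad T=h-1 .
\]
The ring $\Omega$ is a noetherian domain \cite{La}. Since
$gTg^{-1}=(1+T)^{\kappa(g)}-1$ for $g\in G$, we have $\Omega T=T\Omega$ and
$\Omega/\Omega T=\Lambda$. In particular we may invert $T$, and we set
$J_i=T^i\Omega$ for $i\geq-1$. We let $G_{F,S}$ act on $J_i$ by left
multiplication, so that the cohomology groups of $J_i(1)$ are right
$\Omega$-modules. The formula for $gTg^{-1}$ shows that $x\mapsto T^ix$ induces
an isomorphism
\begin{equation}\label{gr}
\Lambda(i)\simeq J_i/J_{i+1}
\end{equation}
which respects the Galois action and the right action of $\Lambda$.

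The cohomology of a free $\Omega$- or $\Lambda$-module of finite rank is
computed by a perfect complex, compatibly with change of rings
\cite[Proposition 1.6.5]{FK}. In particular it is finitely generated. The map
$\gamma\mapsto\exp(X\log\kappa(\gamma))$ identifies $R$ with the completed
localization of $\Lambda$ at the prime $(\gamma-1)$. Hence $R$ is flat over
$\Lambda$, and
\[
H^i_S(F,\Lambda(j))\otimes_\Lambda R=H^i_S(F,R(j)).
\]
For a finitely generated $\Lambda$-module $B$ we have
\begin{equation}\label{inv}
(B\otimes_\Lambda R)[X]=B[\gamma-1]\otimes\Qp .
\end{equation}
We call $B$ \emph{negligible} if $B\otimes_\Lambda R=0$, that is, if $B$ is
annihilated by an element of $\Lambda$ with non-zero augmentation. By (c),
\eqref{les} and Nakayama's lemma, $H^2_S(F,\Lambda(j))$ is negligible for
$j\geq2$.

Now set $M_i=H^2_S(F,J_i(1))$ for $i\geq0$, and $Y=H^2_S(F,\Lambda(1))$. Right
multiplication by $T^j$ is an isomorphism of Galois modules $J_i\to J_{i+j}$.
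Therefore $M_iT^j$ is the image of $M_{i+j}\to M_i$. As $H^3$ vanishes,
\eqref{gr} shows that $M_0/M_0T=Y$ and that
\begin{equation}\label{quot}
M_iT^j/M_iT^{j+1}\ \text{ is a quotient of }\ H^2_S(F,\Lambda(i+j+1)).
\end{equation}
Each $M_i[T^j]$ is an $\Omega$-submodule of $M_i$. In particular $M_i[T]$ is a
finitely generated $\Lambda$-module. Let $\iota\colon M_0[T]\to Y$ be the
natural map.

\begin{lemma}
The module $M_1[T]$ is negligible. The map
\[
\iota_R\colon M_0[T]\otimes_\Lambda R\to H^2_S(F,R(1))
\]
induced by $\iota$ is injective, and its image contains $u\cup\alpha$ for every
$u\in H^1_S(F,R)$.
\end{lemma}

\begin{proof}
The increasing sequence of submodules $M_i[T^j]$ is stationary. Hence
$M_i[T]\cap M_iT^j=0$ for large $j$. The successive quotients of the filtration
$M_i[T]\cap M_iT^j$ embed in the modules \eqref{quot}, which are negligible for
$i+j\geq1$. Thus $M_i[T]\cap M_iT^j$ is negligible whenever $i+j\geq1$. The
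cases $(i,j)=(1,0)$ and $(0,1)$ give the first assertion and the injectivity of
$\iota_R$.

Next consider the sequence $0\to J_0(1)\to J_{-1}(1)\to\Lambda\to0$ given by
\eqref{gr}. Its connecting homomorphism $H^1_S(F,\Lambda)\to M_0$ is
$\Omega$-linear, and so takes values in $M_0[T]$. Its composite with $\iota$ is
the connecting homomorphism of
\begin{equation}\label{ext}
0\to\Lambda(1)\to(J_{-1}/J_1)(1)\to\Lambda\to0 .
\end{equation}
Write $g\in G$ as $h^{b(g)}\gamma_g$ with $\gamma_g\in\Gamma$. Then $b$ is the
Kummer cocycle of $\alpha$, and
\begin{align*}
\kappa(g)\,gT^{-1}
&=\kappa(g)(1+T)^{b(g)}\bigl((1+T)^{\kappa(g)}-1\bigr)^{-1}\gamma_g\\
&\equiv\Bigl(T^{-1}+b(g)-\frac{\kappa(g)-1}{2}\Bigr)\gamma_g\pmod{J_1}.
\end{align*}
The cocycle $(\kappa-1)/2$ is a coboundary in $\Qp(1)$. Hence, after extension
of scalars to $R$, the sequence \eqref{ext} is the tensor product of $R$ with
the extension of $\Qp$ by $\Qp(1)$ whose class is $\alpha$. Its connecting
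homomorphism is $u\mapsto\pm\,u\cup\alpha$, and the last assertion follows.
\end{proof}

We now drop the assumption that $\mu_{2p}\subset F$.

\begin{theorem}
Let $z\in U_{F,S}\otimes\Qp=H^1_S(F,\Qp(1))$. Assume that
\[
\partial z=u\cup\alpha\quad\text{in }H^2_S(F,R(1))
\]
for some $u\in H^1_S(F,R)$. Then $z$ is a universal norm.
\end{theorem}

\begin{proof}
The hypothesis is preserved by restriction to $F(\mu_{2p})$. The conclusion
descends on taking norms from $F_n(\mu_{2p})$ to $F_n$, since $F_n$ and
$F(\mu_{2p})$ are linearly disjoint over $F$. So we may assume that
$\mu_{2p}\subset F$.

Let $P=\Omega/\Omega(\gamma-1)=\Zp[[G/\Gamma]]$. By Shapiro's lemma and (a),
\[
H^1_S(F,P(1))=\varprojlim_n\,U_{F_n,S}\otimes\Zp .
\]
Thus the universal norms form the image of $H^1_S(F,P(1))\otimes\Qp$ under the
augmentation $P\to\Zp$. Right multiplication by $\gamma-1$ gives exact
sequences
\[
0\to\Omega\to\Omega\to P\to0\qquad\text{and}\qquad
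0\to\Lambda\to\Lambda\to\Zp\to0,
\]
the first of which maps onto the second. We obtain compatible surjective
connecting homomorphisms
\[
\delta\colon H^1_S(F,P(1))\to M_0[\gamma-1],\qquad
\delta_0\colon H^1_S(F,\Zp(1))\to Y[\gamma-1].
\]
Since $\gamma-1$ is $X$ times a unit of $R$, the identification \eqref{inv}
turns $\delta_0\otimes\Qp$ into a non-zero scalar multiple of $\partial$.

By the hypothesis and Lemma 2.1, $\delta_0z=\iota_R(x)$ for some
$x\in M_0[T]\otimes_\Lambda R$. Since $X$ annihilates $\delta_0z$ and $\iota_R$
is injective, $X$ annihilates $x$. By \eqref{inv}, $x$ lies in
$(M_0[T]\cap M_0[\gamma-1])\otimes\Qp$. Hence $x=\delta w$ for some
$w\in H^1_S(F,P(1))\otimes\Qp$. The image $w_0$ of $w$ in $U_{F,S}\otimes\Qp$
is a universal norm, and $\delta_0w_0=\delta_0z$. Therefore $z-w_0$ comes from
$H^1_S(F,\Lambda(1))\otimes\Qp$.

It remains to show that the image of any $y\in H^1_S(F,\Lambda(1))$ is a
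universal norm. The cokernel of $H^1_S(F,\Omega(1))\to H^1_S(F,\Lambda(1))$
embeds in $M_1[T]$, which is negligible. So there is a $\lambda\in\Lambda$ with
non-zero augmentation such that $y\lambda$ lifts to $H^1_S(F,\Omega(1))$. The
map $\Omega\to\Zp$ factors through $P$. Hence the image of $y\lambda$ is a
universal norm, and it is the image of $y$ multiplied by a non-zero scalar.
\end{proof}

\section{A capitulation criterion.}

Let $F/F'$ be an extension of number fields, and write $\cores$ for the
corestriction from $F$ to $F'$. Let $\Sigma$ be a finite set of rational primes
which contains $p$ and the primes dividing $f$, and let $\beta\in U_{F,\Sigma}$.
We define $\cL\subset H^1_\Sigma(F,\Qp)$ to be the space of reductions modulo
$X$ of the classes $u\in H^1_\Sigma(F,R)$ such that
\begin{equation}\label{defL}
\cores u=0\qquad\text{and}\qquad\cores(u\cup\beta)=0 .
\end{equation}

Now let $q\notin\Sigma$ be a prime which is unramified in $F$, and set
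\[
S=\Sigma\cup\{q\},\qquad\alpha=\beta q,\qquad F_n=F(\alpha^{1/p^n}).
\]
Note that $\cL$ does not depend on $q$. For a prime $\fq$ of $F$ above $q$, we
write $\deg\fq$ for its residue degree over $\Q$ and $\Fr_\fq$ for its
Frobenius. Each such $\fq$ is totally ramified in $F_n$. In this section we
assume the following condition.
\begin{enumerate}
\item[$(*)$] Every prime of $F'$ above $\Sigma$ has exactly one prime of $F$
above it, and the latter is totally ramified in $F_n$ for all $n$.
\end{enumerate}

\begin{lemma}
Let $y\in H^2_S(F,R(1))$. Assume that $\cores y=0$ and that the reduction of
$y$ modulo $X$ has invariant zero at every prime above $q$. Then $y=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the idempotent $1-[F:F']^{-1}\res\circ\cores$, so that
$\varepsilon y=y$. Local corestriction preserves invariants. Hence, by (a) and
$(*)$, $\cores$ is injective on $H^2_\Sigma(F,\Qp(1))$, and $\varepsilon$
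annihilates this space. By \eqref{les} and Nakayama's lemma, $\varepsilon$
annihilates $H^2_\Sigma(F,R(1))$.

For $\fq\mid q$ we have $\log\kappa(\Fr_\fq)=\deg\fq\cdot\log q\neq0$. So local
duality gives
\[
H^2(F_\fq,R(1))=R/(\Fr_\fq-1)R=R/XR=H^2(F_\fq,\Qp(1)).
\]
The exact localization sequence
\[
H^2_\Sigma(F,R(1))\to H^2_S(F,R(1))\to\bigoplus_{\fq\mid q}H^2(F_\fq,R(1))
\]
now shows that $y$ comes from $H^2_\Sigma(F,R(1))$. Therefore
$y=\varepsilon y=0$.
\end{proof}

\begin{theorem}
Let $D=\sum_{\fq\mid q}n_\fq\,\fq$ be a fractional ideal of $F$. Assume that
there is a $\chi\in\cL$ such that
\[
\chi(\Fr_\fq)=n_\fq\deg\fq\qquad\text{for all }\fq\mid q .
\]
Then the class of $D$ in $A_F$ maps to zero in $A_{F_n}$ for all large $n$.
\end{theorem}

\begin{proof}
Since $\cores\chi=0$, the sum of the $\chi(\Fr_\fq)$ over the primes $\fq$
above a given prime of $F'$ is zero. Thus $N_{F/F'}D=0$. Choose
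$z\in U_{F,S}\otimes\Qp$ with divisor $D$. Replacing $z$ by $\varepsilon z$,
which has the same divisor, we may assume that $\cores z=0$.

Let $u$ be a lift of $\chi$ which satisfies \eqref{defL}. Then
$\cores\partial z=0$, and
\[
\cores(u\cup\alpha)=\cores(u\cup\beta)+(\cores u)\cup q=0 .
\]
Modulo $X$, and up to signs which do not depend on $\fq$, the invariants of
$\partial z$ and of $u\cup\alpha$ at $\fq$ are
\[
\log\kappa(\Fr_\fq)\ord_\fq z=n_\fq\deg\fq\cdot\log q
\qquad\text{and}\qquad
\chi(\Fr_\fq)\ord_\fq\alpha=n_\fq\deg\fq .
\]
By Lemma 3.1, $\partial z=\pm(\log q)\,u\cup\alpha$. Theorem 2.2 therefore
provides an integer $i\geq0$ and a norm-compatible sequence
$z_n\in U_{F_n,S}\otimes\Zp$ such that $z_0$ has divisor $p^iD$.

All primes of $F$ above $S$ are totally ramified in $F_n$. So $N_{F_n/F}$ is
bijective on divisors supported above $S$. Let $D_n$ be the divisor supported
above $q$ whose norm is $D$. Then $z_n$ has divisor $p^iD_n$. In particular
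$z_n$ is a unit at the primes dividing $f$. The residue fields at these primes
do not depend on $n$. Hence there is an $i'$, independent of $n$, such that
$p^{i'}$ annihilates the images of $z_n$ in the $p$-parts of their
multiplicative groups and of the group of signatures. It follows that
$p^{i+i'}D_n$ is zero in $A_{F_n}$. The extension of $D$ to $F_n$ is $p^nD_n$,
which is therefore zero in $A_{F_n}$ for $n\geq i+i'$.
\end{proof}

\section{Radical towers.}

Let $K$ be a number field, let $\widetilde K$ be its Galois closure over $\Q$
and set $d=[\widetilde K:\Q]$. Fix an integer $k\geq2$ such that every closed
subgroup of index at most $pd$ in $\Zp$ contains $p^k\Zp$, and every closed
subgroup of index at most $pd$ in $\Zp^\times$ contains $1+p^k\Zp$. It will be
important that $k$ depends only on $K$ and $p$.

By a \emph{radicand} we mean a positive integer $a$ with $\ord_pa=1$. In this
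section and the next, $a$ is a fixed radicand and $\Sigma$ is the set of its
prime divisors. We assume that $\Sigma$ contains the primes which divide $f$ or
ramify in $K$. Set
\[
K_n=K(a^{1/p^n}),\qquad n_0=k+\max_{r\in\Sigma}\,\ord_p(\ord_ra).
\]
The action of $G_\Q$ on the $p$-power roots of $a$ is given by the homomorphism
\[
\rho=(b,\kappa)\colon G_\Q\to\Zp\rtimes\Zp^\times ,
\]
where $b$ is the Kummer cocycle of the positive roots. We call the elements
$(x,1)$ \emph{translations} and the elements $(0,x)$ \emph{dilations}. By
Proposition A.1, the image of an inertia subgroup of $G_{\widetilde K}$ above
$p$ contains the translations by $p^k\Zp$ and the dilations by $1+p^k\Zp$. By
Corollary A.2, for $n\geq n_0$ the extension $K_{n+1}/K_n$ has degree $p$ and
is totally ramified at all primes above $\Sigma$.

For integers $m\geq n_0$ and $s\geq k$, we set
\begin{equation}\label{fields}
F'=K_m,\qquad F=K_{m+s},\qquad E'=F'(\mu_{p^s}),\qquad E=F(\mu_{p^s}).
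\end{equation}
These fields are unramified over $\Q$ at the finite primes outside $\Sigma$.
Since $\rho(G_{E'})$ contains the translations by $p^m\Zp$, the extension
$E/E'$ is cyclic of degree $p^s$. Let $\sigma$ generate its Galois group. The
group $\Delta=\Gal(E/F)\simeq\Gal(E'/F')$ is a subgroup of $(\Z/p^s)^\times$
which contains the class of $1+p^k$.

\begin{lemma}
Let $y\in H^1(F,\Qp/\Zp)$, and assume that the restriction of $y$ to $E$ is
fixed by $\sigma$. Then $p^{k+1}y$ is the restriction of an element of
$H^1(F',\Qp/\Zp)$.
\end{lemma}

\begin{proof}
Let $B=\Hom(\langle\sigma\rangle,\Qp/\Zp)$. Since
$H^2(\langle\sigma\rangle,\Qp/\Zp)=0$, there is an exact sequence of
$\Delta$-modules
\[
0\to B\to H^1(E',\Qp/\Zp)\to H^1(E,\Qp/\Zp)^{\langle\sigma\rangle}\to0 .
\]
An element of $\Delta$ acts on $B$ as multiplication by $1+p^k$, so $p^k$
annihilates $H^1(\Delta,B)$ by Sah's lemma. Hence the restriction of $p^ky$ to
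$E$ comes from some $x'\in H^1(E',\Qp/\Zp)^\Delta$.

The group $\Delta$ is cyclic if $p$ is odd. If $p=2$, it is cyclic or the
product of a cyclic group with $\Z/2$. In all cases $p$ annihilates
$H^2(\Delta,\Qp/\Zp)$. Thus $px'$ is the restriction of some
$x\in H^1(F',\Qp/\Zp)$. The difference between $p^{k+1}y$ and the restriction
of $x$ to $F$ is a character of $\Delta$, and every such character comes
from $F'$.
\end{proof}

\begin{lemma}
There is an integer $e\geq0$, independent of $m$ and $s$, with the following
property. If the restriction of $x\in H^1(F',\Qp/\Zp)$ to $F$ is a character of
$A_F$, then $p^ex$ is a character of $A_{F'}$.
\end{lemma}

\begin{proof}
We bound the order of $x$ on an inertia group $I_v\subset G_{F'}$ at each
finite prime $v$. If $v$ is not above $\Sigma$, then $F/F'$ is unramified at
$v$, and $x(I_v)=0$. If $v$ is above $\Sigma\setminus\{p\}$, then $x(I_v)$ is
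annihilated by $Nv-1$. These absolute norms $Nv$ do not depend on $m\geq n_0$.

Let $v\mid p$. Then $x$ vanishes on $I_v\cap G_F$. The elements $\tau\in I_v$
for which $\rho(\tau)$ is a translation permute transitively the conjugates of
$a^{1/p^{m+s}}$ over $F'$. So $I_v$ is generated by these elements and
$I_v\cap G_F$. Choose $g\in I_v$ with $\kappa(g)=1+p^k$. For $\tau$ as above,
the element $g\tau g^{-1}\tau^{-1-p^k}$ lies in
$I_v\cap\ker\rho\subset I_v\cap G_F$. Applying $x$ gives $p^kx(\tau)=0$. Hence
$p^kx(I_v)=0$.
\end{proof}

\begin{proposition}
Let $n\geq0$ and $c\in A_{K_n}$. There is an $s\geq k$ such that, for every
$m\geq\max(n,n_0)$, the image of $p^{k+1}c$ in $A_F$ has the form
\[
N_{E/F}(\sigma\xi-\xi)\qquad\text{with }\xi\in A_E .
\]
\end{proposition}

\begin{proof}
Choose $s\geq\max(k,e)$ such that $p^{s-e}c=0$. Let $y$ be a character of $A_F$
which vanishes on the subgroup $N_{E/F}(\sigma-1)A_E$. We must show that $y$
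vanishes on the image of $p^{k+1}c$.

The restriction of $y$ to $E$ is the character $y\circ N_{E/F}$ of $A_E$, and
it is fixed by $\sigma$. By Lemmas 4.1 and 4.2, $p^{k+1}y$ is the restriction
of some $x\in H^1(F',\Qp/\Zp)$ such that $p^ex$ is a character of $A_{F'}$. Let
$\mathfrak a$ be an ideal of $F'$, prime to $\Sigma$, which represents the image
of $c$. Evaluating characters on ideals by means of the Artin map, we find
\[
p^{k+1}y(\mathfrak a\mathcal O_F)
=x\bigl(N_{F/F'}(\mathfrak a\mathcal O_F)\bigr)
=p^sx(\mathfrak a)=(p^ex)(p^{s-e}c)=0 .\qedhere
\]
\end{proof}

\section{The auxiliary prime.}

We keep the notation of Section 4 and fix $s\geq k$. Let $t$ be the number of
primes of $F'=K_m$ above $\Sigma$. It does not depend on $m\geq n_0$. We choose
$m\geq n_0$ so large that
\begin{equation}\label{large}
m\geq k+s+2\qquad\text{and}\qquad p^{m-k}\geq4\,t\,d\,p^k .
\end{equation}
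Let $\cL$ be the space of Section 3 attached to $F/F'$, $\Sigma$ and
$\beta=a^{1/p^{m+s}}$. Our aim is to find a prime $q$ at which the elements of
$\cL$ take all possible values.

Let $V$ be the kernel of the restriction map of permutation representations
\[
\Qp[\Hom(F,\overline\Q)]\to\Qp[\Hom(F',\overline\Q)].
\]
Shapiro's lemma identifies $H^1_\Sigma(\Q,V\otimes R)$ with the kernel of
$\cores$ on $H^1_\Sigma(F,R)$. Thus $\cL\subset\widetilde H(V)$. The map
$u\mapsto\cores(u\cup\beta)$ is $R$-linear, with values in
$H^2_\Sigma(F',R(1))$. By (a) and \eqref{les}, this module is generated by at
most $t$ elements. So is each of its submodules, because $R$ is a discrete
valuation ring. It follows that
\begin{equation}\label{codim}
\dim\widetilde H(V)/\cL\leq t .
\end{equation}

Let $\Phi$ be a finite extension of $\Qp$ such that
$V\otimes\Phi=\bigoplus_WW^{n_W}$, where the $W$ are absolutely irreducible and
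pairwise non-isomorphic, and $n_W\geq1$. Dimensions are now taken over $\Phi$.

\begin{lemma}
Each $W$ satisfies
\[
n_W\leq dp^k,\qquad\dim W\geq p^{m-k},\qquad\dim W^-=\tfrac12\dim W .
\]
If $g\in G_\Q$ and $\kappa(g)$ has order at least $4$ modulo $p^{m-k+1}$, then
\[
\dim W/(g-1)W\leq\tfrac14\dim W .
\]
\end{lemma}

\begin{proof}
The representation $V$ factors through the Galois group of
$\widetilde K(\mu_{p^{m+s}},\beta)/\Q$. Let $C$ be the normal subgroup which
fixes $\widetilde K(\mu_{p^{m+s}})$. It is a cyclic $p$-group of order at least
$p^{m+s-k}$, on which $G_\Q$ acts through $\kappa$. It acts freely on
$\Hom(F,\overline\Q)$. Hence each character of $C$ occurs in $V$ (over an
algebraic closure of $\Phi$) with multiplicity at most $[F:\Q]/\#C\leq dp^k$.
This gives the bound for $n_W$.

The fibres of $\Hom(F,\overline\Q)\to\Hom(F',\overline\Q)$ are the orbits of
the subgroup of $C$ of order $p^s$. So the characters of $C$ which occur in $V$
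are non-trivial on that subgroup, and have order greater than $p^{m-k}$. By
Clifford's theorem and the surjectivity of $\kappa$, the restriction of $W$ to
$C$ is a multiple of the sum of all the characters of some order $p^i$, with
$i\geq m-k+1$. Thus $\dim W\geq p^{i-1}\geq p^{m-k}$.

An element $g$ permutes the eigenspaces of $C$ in $W$ in cycles whose length
$l$ is the order of $\kappa(g)$ modulo $p^i$. Hence
$\dim W/(g-1)W\leq(\dim W)/l$, which gives the last assertion. A complex
conjugation interchanges the eigenspaces in pairs, since $p^i>2$. Therefore
$\dim W^-=\frac12\dim W$.
\end{proof}

By \eqref{codim}, $\cL\otimes\Phi$ is cut out by at most $t$ linear forms in
$\bigoplus_W\widetilde H(W)^{n_W}$. Each of them restricts to $n_W$ linear
forms on $\widetilde H(W)$. Let $\cL_W\subset\widetilde H(W)$ be the common
kernel of all these restrictions. Then Lemmas 1.1 and 5.1 and \eqref{large}
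give
\begin{equation}\label{LW}
\bigoplus_W\cL_W^{\,n_W}\subset\cL\otimes\Phi,\qquad
\dim\cL_W\geq\tfrac12\dim W-tdp^k\geq\tfrac14\dim W .
\end{equation}

For a prime $q\notin\Sigma$, let $Z_q$ be the space of vectors
$(x_\fq)\in\bigoplus_{\fq\mid q}\Qp$, indexed by the primes of $F$ above $q$,
whose sum over the primes above each prime of $F'$ is zero.

\begin{proposition}
Let $\xi\in A_E$. There exist a prime $q\notin\Sigma$ and a prime $\mathfrak Q$
of $E$ above $q$, of degree one and with class $\xi$, such that the map
\[
\cL\to Z_q,\qquad\chi\mapsto\bigl(\chi(\Fr_\fq)\bigr)_{\fq\mid q},
\]
is surjective.
\end{proposition}

\begin{proof}
Let $E^*/E$ be the class field with group $A_E$. It is unramified above $p$.
Choose $\varphi_0\in G_{E,\Sigma}\subset G_{\Q,\Sigma}$ whose image in
$\Gal(E^*/E)$ is $\xi$. An inertia subgroup of $G_{\widetilde K}$ above $p$
contains elements which map to any given dilation by an element of $1+p^s\Zp$.
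These elements fix $E$, and hence $E^*$. So we may change $\kappa(\varphi_0)$
freely within its coset modulo $1+p^s\Zp$. By \eqref{large}, this coset has at
least $8$ elements modulo $p^{m-k+1}$. The group $(\Z/p^{m-k+1})^\times$ has at
most $4$ elements of order less than $4$. By Lemma 5.1 and \eqref{LW}, we may
therefore assume that
\begin{equation}\label{room}
\dim\cL_W\geq\dim W/(\varphi_0-1)W\qquad\text{for all }W .
\end{equation}

Let $\mathcal N$ be an open normal subgroup of $G_{\Q,\Sigma}$ which acts
trivially on $V$ and on $E^*$. Evaluation of cocycles gives a continuous
$G_{\Q,\Sigma}$-equivariant homomorphism
\[
\mathrm{ev}\colon\mathcal N\to\mathcal H=\bigoplus_W\Hom_\Phi(\cL_W,W).
\]
Its image spans $\mathcal H$. Otherwise, by semisimplicity and Schur's lemma,
the image would be annihilated by evaluation at some non-zero element $\eta$ of
some $\cL_W$. Then $\eta$ would restrict to zero on $\mathcal N$, which is
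impossible in characteristic zero. The image of $\mathrm{ev}$ thus contains the
$\Z$-span of a basis of $\mathcal H$, and is Zariski dense in $\mathcal H$.

Let $\tau\in\mathcal N$ and $\varphi=\tau\varphi_0$. Then $\varphi$ and
$\varphi_0$ act in the same way on $W$. Consider the maps
\begin{equation}\label{loc}
\cL_W\to W/(\varphi_0-1)W,\qquad
\eta\mapsto\eta(\varphi)=\eta(\tau)+\eta(\varphi_0).
\end{equation}
They are all surjective exactly when $\mathrm{ev}(\tau)$ lies in a certain
Zariski open subset of $\mathcal H$, which is non-empty by \eqref{room}. So the
$\varphi\in\mathcal N\varphi_0$ for which they are all surjective form a
non-empty open subset of $G_{\Q,\Sigma}$. By Chebotarev's theorem, one such
$\varphi$ is the Frobenius element of a place above some prime $q\notin\Sigma$.
Since $\varphi$ fixes $E$ and induces $\xi$ on $E^*$, the prime $\mathfrak Q$
of $E$ below this place has degree one and class $\xi$.

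Finally, Shapiro's lemma identifies $Z_q$ with the unramified cohomology
$H^1(\mathbb F_q,V)=V/(\varphi-1)V$, and the map of the statement with
evaluation of cocycles at $\varphi$. By \eqref{LW} and the surjectivity of the
maps \eqref{loc}, it is surjective after extension of scalars to $\Phi$. Hence
it is surjective.
\end{proof}

\section{The main theorems.}

We consider pairs $(a,n)$, where $a$ is a radicand and $n\geq0$. We say that
$(a',n')$ \emph{refines} $(a,n)$ if $n'\geq n$ and $a'=aw^{p^n}$ for some
positive integer $w$ prime to $a$. This relation is transitive, and it implies
that
\[
\Q(a^{1/p^n})=\Q(a'^{\,1/p^n})\subset\Q(a'^{\,1/p^{n'}}).
\]

\begin{theorem}
Let $K$ be a number field, $f\geq1$ an integer and $p$ a prime. Every pair
$(a,n)$ has a refinement $(a',n')$ such that the capitulation map
\[
A_{K(a^{1/p^n})}\to A_{K(a'^{\,1/p^{n'}})}
\]
is zero.
\end{theorem}

\begin{proof}
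The group on the left is finite and refinement is transitive. So it suffices to
find a refinement in which one given class $c$ maps to zero. Let $k$ be as in
Section 4.

We first multiply $a$ by the $p^n$-th powers of those primes which divide $f$
or ramify in $K$, and do not divide $a$. We may then assume that $a$ is as in
Section 4, and this remains true for all further refinements. Choose a prime
$\mathfrak r$ of $K(a^{1/p^n})$ with class $c$, above a rational prime
$r\nmid a$. Then $r\,a^{1/p^n}$ has valuation $1$ at $\mathfrak r$. Hence
$\mathfrak r$ is totally ramified, with index $p^{k+1}$, in the field attached
to the refinement $(ar^{p^n},n+k+1)$. After passing to this refinement we may
assume that $c=p^{k+1}c'$ for some class $c'$.

Let $s$ be given by Proposition 4.3 for the class $c'$. Choose
$m\geq\max(n,n_0)$ satisfying \eqref{large}, and use the notation
\eqref{fields}. The image of $c$ in $A_F$ is $N_{E/F}(\sigma\xi-\xi)$ for some
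$\xi\in A_E$. Let $q$ and $\mathfrak Q$ be given by Proposition 5.2. Then the
image of $c$ is the class of
\[
D=N_{E/F}(\sigma\mathfrak Q)-N_{E/F}(\mathfrak Q).
\]
This is the difference of two primes of $F$ of degree one which lie above the
same prime of $F'$. So, if $D=\sum n_\fq\,\fq$, the vector $(n_\fq\deg\fq)$
lies in $Z_q$. It is therefore the image of some $\chi\in\cL$.

Now set $a'=aq^{p^{m+s}}$. With $\alpha=\beta q=a'^{\,1/p^{m+s}}$, the fields of
Section 3 are
\[
F_i=F(\alpha^{1/p^i})=K(a'^{\,1/p^{m+s+i}}).
\]
We have $\ord_ra'=\ord_ra$ for all $r\in\Sigma$. Hence Corollary A.2, applied
to the radicand $a'$, shows that the primes above $\Sigma$ are totally ramified
in $F_i/F'$. Thus $(*)$ holds. By Theorem 3.2, the refinement $(a',m+s+i)$ has
the required property for large $i$.
\end{proof}

Radicals whose exponents are powers of distinct primes can be combined into
one. Indeed, let $\theta_p=a_p^{1/p^{n_p}}$ for finitely many primes $p$, and
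set $\theta=\prod\theta_p$ and $n=\prod p^{n_p}$. Then $\theta^n$ is a positive
integer. By the Chinese remainder theorem, each $\theta_p$ is a rational
multiple of a power of $\theta$. So $\Q(\theta)$ is the compositum of the
fields $\Q(\theta_p)$. Applying Theorem 6.1 to the pair $(p,0)$ for each prime
$p$ dividing the order of $C_{K,f}$, we obtain our main result.

\begin{theorem}
Let $K$ be a number field and let $f\geq1$. There exist positive integers $a$
and $n$ such that the capitulation map
\[
C_{K,f}\to C_{K(\sqrt[n]{a}),f}
\]
is zero, and every prime factor of $n$ divides the order of $C_{K,f}$. In
particular, every ideal of $K$ becomes principal in $K(\sqrt[n]{a})$.\qed
\end{theorem}

Since Theorem 6.1 applies to an arbitrary initial pair, the radicals can be
chosen so as to serve all number fields at once.

\begin{theorem}
There is an increasing sequence of real fields $L_i=\Q(a_i^{1/n_i})$, where
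$a_i$ and $n_i$ are positive integers, such that for every number field $K$ and
every $f\geq1$ the map $C_{K,f}\to C_{KL_i,f}$ is zero for all large $i$.
\end{theorem}

\begin{proof}
Enumerate the triples $(K,f,p)$. To each prime $p$ attach a pair, which is
initially $(p,0)$. At the $i$-th step, with $(K,f,p)$ the $i$-th triple,
replace the pair attached to $p$ by the refinement given by Theorem 6.1. Let
$L_i$ be the compositum over all $p$ of the fields $\Q(a^{1/p^n})$ defined by
the pairs $(a,n)$ at that stage. Only finitely many of these differ from $\Q$.
So $L_i$ is generated by a single real radical, and the sequence $(L_i)$ has
the required property.
\end{proof}

A finitely generated ideal in a ring of algebraic integers is extended from a
number field. This gives the following consequence.

\begin{corollary}
Let $L$ be an algebraic extension of $\bigcup_iL_i$. Then every finitely
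generated ideal of the ring of integers of $L$ is principal. This applies in
particular to every algebraic field which contains the positive real radicals
of all positive integers.\qed
\end{corollary}

\begin{remark}
The radicand in Theorem 6.2 is constructed in the course of the proof. For a
general $K$ we make no assertion about the tower $K(a^{1/p^\infty})$ with $a$
prescribed. Nor do we treat moduli which are not squarefree, since the last
step in the proof of Theorem 3.2 uses the boundedness of the residue fields.
\end{remark}

\section{Imaginary quadratic fields.}

In some cases Theorem 3.2 applies directly, with an explicit radicand.

\begin{theorem}
Let $K$ be an imaginary quadratic field and let $p$ be an odd prime which does
not split in $K$. Let $q\neq p$ be a prime such that
$q^{p-1}\not\equiv1\pmod{p^2}$, and let $\fq$ be a prime of $K$ above $q$. Then
the $p$-part of the class of $\fq$ capitulates in $K(q^{1/p^n})$ for all
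large $n$.
\end{theorem}

\begin{proof}
If $q$ does not split in $K$, the class of $\fq$ has order at most $2$. So
assume that $q$ splits. In Section 3 take $F=K$, $F'=\Q$, $\Sigma=\{p\}$, $f=1$
and $\beta=1$. The polynomial $(x+q)^{p^n}-q$ is Eisenstein at $p$. Since $p$
is odd and does not split in $K$, condition $(*)$ follows.

By the Kronecker--Weber theorem, $H^1_\Sigma(\Q,\Qp)$ has dimension $1$. Hence
$H^2_\Sigma(\Q,\Qp)=0$ by (b), and $H^2_\Sigma(\Q,R)=0$. As
$H^0_\Sigma(\Q,R)=0$, formula \eqref{euler} shows that $H^1_\Sigma(\Q,R)$ has
rank $0$. It also shows that $H^1_\Sigma(K,R)$ has rank at least $1$. So the
kernel of $\cores$ is a non-zero direct summand of $H^1_\Sigma(K,R)$, and $\cL$
contains some $\chi\neq0$.

Complex conjugation sends $\chi$ to $-\chi$, and $\chi$ is ramified at the
prime above $p$. Hence the character of the local units which corresponds to
$\chi$ has the same kernel as $x\mapsto\log(x/\bar x)$. Let $\pi$ generate a
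positive power of $\fq$. Then $\pi/\bar\pi$ is not a root of unity, and
reciprocity gives $\chi(\Fr_\fq)=-\chi(\Fr_{\bar\fq})\neq0$. After scaling
$\chi$, Theorem 3.2 applies to $D=\fq-\bar\fq$, whose class is twice that
of $\fq$.
\end{proof}

\begin{example}
The field $K=\Q(\sqrt{-47})$ has class number $5$. Its class group is generated
by a prime above $2$, the prime $5$ is inert, and $2^4\not\equiv1\pmod{25}$.
Hence all ideals of $K$ become principal in $K(2^{1/5^n})$ for large $n$.
\end{example}

\section*{Appendix.}

We prove here the statements on ramification which were used in Sections 4--6.
Let $K$, $\widetilde K$, $d$ and $k$ be as in Section 4. Let $a$ be any
radicand, and let $\rho=(b,\kappa)$ be the associated homomorphism.

\begin{propA}
Let $r$ be a prime dividing $a$, and let $I$ be an inertia subgroup of
$G_{\widetilde K}$ above $r$. Then $\rho(I)$ contains the translations by
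$p^k(\ord_ra)\Zp$. If $r=p$, it also contains the dilations by $1+p^k\Zp$.
\end{propA}

\begin{proof}
The group $I$ has index at most $d$ in an inertia subgroup $I_r$ of $G_\Q$. If
$r\neq p$, then $\rho(I_r)$ is the group of translations by $(\ord_ra)\Zp$, and
the assertion follows from the choice of $k$.

Let $r=p$. Then $\kappa(I_p)=\Zp^\times$, and $I_p\cap\ker\kappa$ is the
absolute Galois group of the abelian extension
$L=\Qp^{\mathrm{ur}}(\mu_{p^\infty})$ of $\Qp$. The kernel of
\[
\Qp^\times/(\Qp^\times)^{p^2}\to L^\times/(L^\times)^{p^2}
\]
is $H^1(\Gal(L/\Qp),\mu_{p^2})$. It is annihilated by $2$, by Sah's lemma
applied to an element which inverts $\mu_{p^2}$. Since $\ord_pa^2=2$ is not
divisible by $p^2$, the integer $a$ is not a $p^2$-th power in $L$. Thus
$b(I_p\cap\ker\kappa)\supset p\Zp$, and $\rho(I_p)$ has index at most $p$ in
$\Zp\rtimes\Zp^\times$. Consequently $\rho(I)$ meets the group of translations,
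and the group of dilations, in a closed subgroup of index at most $pd$. The
assertion follows again from the choice of $k$.
\end{proof}

The translations by $p^n\Zp$ fix $a^{1/p^n}$ and permute transitively its
$p$-th roots. Since Proposition A.1 holds for every inertia subgroup above $r$,
we obtain the following.

\begin{corA}
Let $r$ be a prime dividing $a$ and let $n\geq k+\ord_p(\ord_ra)$. Then
$K(a^{1/p^{n+1}})/K(a^{1/p^n})$ has degree $p$ and is totally ramified at every
prime above $r$.\qed
\end{corA}

\end{document}
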